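\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\pa}{\partial}
\newcommand{\vs}{\boldsymbol{s}}
\newcommand{\vt}{\boldsymbol{t}}
\newcommand{\ve}{\boldsymbol{e}}
\newcommand{\vn}{\boldsymbol{n}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Res}{Res}

\begin{document}
\title[From differential Fay identities to Lax equations]{The Multicomponent
KP Hierarchy: A Short Passage from Differential Fay Identities to Lax Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Teo's theorem that the differential Fay identities of
the $N$-component KP hierarchy imply its auxiliary linear equations and its Lax
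equations, in both the times and the charges. The rows of the wave function
span a module over a ring of differential operators, and any one row generates
it. Since neighbouring charge sectors share a row up to a scalar factor, the
module does not depend on the charges. This replaces the difference Fay
identities and the entrywise verification of the charge equations in the
original proof. The same module gives the equations in the times.
\end{abstract}

\maketitle

\section{Introduction}

The KP hierarchy can be written either as a system of Lax equations for a
pseudodifferential operator or as a bilinear relation for a tau function. The
same is true of its $N$-component version, due to Sato and to Date, Jimbo,
Kashiwara and Miwa \cite{DJKM}. There the tau function $\tau(\vs,\vt)$ depends
on times $t_{\alpha j}$, with $1\le\alpha\le N$ and $j\ge1$, and on a vector
$\vs$ of integer charges. It determines an $N\times N$ wave function
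$\Psi(\vs,\vt,z)$. The Lax equations come from the auxiliary linear equations
\begin{equation}\label{aux}
\frac{\pa\Psi(\vs)}{\pa t_{\alpha j}}=B_{\alpha j}(\vs)\Psi(\vs),\qquad
\Psi(\vs+\ve_\alpha-\ve_\beta)=P_{\alpha,\beta}(\vs)\Psi(\vs),
\end{equation}
in which $B_{\alpha j}$ and $P_{\alpha,\beta}$ are matrix differential
operators in $\pa=\pa_{t_{11}}+\dots+\pa_{t_{N1}}$.

When the whole bilinear relation is assumed, the way to \eqref{aux} is well
known. Kac and van de Leur \cite{KL} deduce from it the Sato equations,
together with matching conditions between charge sectors. Doliwa, Ma\~nas,
Mart\'{\i}nez Alonso, Medina and Santini \cite{DMMMS} obtain the equations in
the times from a point of the Grassmannian, which they define by the bilinear
relation. They also identify shifts of the charges and of the times with the
Laplace and L\'evy transformations of conjugate nets. For later work that
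starts from the bilinear relation, see \cite{Z,CWCC}.

The differential Fay identities are only a small part of the bilinear relation.
For $N=1$, Takasaki and Takebe \cite{TT95} proved that this part already
implies the hierarchy, and Takasaki \cite{Ta} treated several related
hierarchies in the same spirit. Multicomponent identities were found in
\cite{TT07}, where they give scalar linear equations for one row of $\Psi$. Teo
\cite{Teo} then proved that four sets of differential Fay identities imply all
of \eqref{aux}, with explicit operators, and hence the Lax equations. To our
knowledge, that is the only proof from this hypothesis in the literature. It
constructs $B_{\alpha j}$ by iterating a generating equation. For
$P_{\alpha,\beta}$, it first deduces two sets of difference Fay identities, and
then checks the proposed equation in eight cases with the help of a number of
sign identities.

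In this article we prove Teo's theorem (Propositions \ref{pt} and \ref{ps} and
Theorem \ref{lax}) without those steps. Let $\cM(\vs)$ be the span of the rows
of $\Psi(\vs)$ over the differential operators in $\pa$. We observe that
\emph{any single row generates $\cM(\vs)$} if all of
$\pa_{t_{11}},\dots,\pa_{t_{N1}}$ are allowed. By the definition of $\Psi$, row
$\alpha$ of $\Psi(\vs)$ is proportional to row $\beta$ of
$\Psi(\vs+\ve_\alpha-\ve_\beta)$. So the two modules coincide, which is the
second equation in \eqref{aux}. Similarly, the first equation has to be tested
on row $\alpha$ only. Once the operators are known to exist, their formulas are
read off from the dressing operator.

Several ingredients are borrowed. The use of modules over differential
operators in KP theory goes back to Sato \cite{Sa}; see also \cite{TaD}.
Proposition \ref{prow} puts into one formula the computations in the proof of
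\cite[Proposition 4.1]{Teo}, which extend those of \cite{TT07,Ta}. It is
equivalent to the linear system and the L\'evy formulas that \cite{DMMMS}
derives from the bilinear relation. The shared row corresponds to the tangent
line shared by a conjugate net and its Laplace transform. Taking the logarithm
of a shift operator is a device of \cite{Teo}, and the final manipulations with
the dressing operator are standard. Our contribution is the one-generator
argument of Proposition \ref{pmod}. No result of the papers above is assumed in
the proofs.

\section{The $N$-component KP hierarchy}

Fix $N\ge1$. Greek indices run from $1$ to $N$, the $\ve_\alpha$ are the
standard basis vectors of $\mathbb{Z}^N$, and $E_\alpha$ is the diagonal matrix
with diagonal $\ve_\alpha$. A charge is a vector $\vs\in\mathbb{Z}^N$ with
$s_1+\dots+s_N=0$. Put
\[
\pa_\alpha=\frac{\pa}{\pa t_{\alpha1}},\quad
\pa=\sum_\alpha\pa_\alpha,\quad
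\xi(\vt_\alpha,z)=\sum_{j\ge1}t_{\alpha j}z^j,\quad
D_\alpha(\lambda)=\sum_{j\ge1}\frac{\lambda^{-j}}{j}\frac{\pa}{\pa t_{\alpha j}}.
\]
The shifted function $f(\vt-[\lambda^{-1}]_\alpha)$ means the formal power
series $e^{-D_\alpha(\lambda)}f$ in $\lambda^{-1}$. In particular,
\begin{equation}\label{shift}
e^{-D_\alpha(\lambda)}e^{\xi(\vt_\beta,z)}
=(1-z/\lambda)^{\delta_{\alpha\beta}}\,e^{\xi(\vt_\beta,z)}.
\end{equation}

Let a function $\tau(\vs,\vt)$ be given for every charge $\vs$. Here, as in
\cite{Teo}, these functions occur as denominators in the Fay identities, so
they are taken to be invertible. We let $\cA$ be a commutative
$\mathbb{C}$-algebra of functions of $\vt$ that is closed under all
$\pa/\pa t_{\alpha j}$ and contains all $\tau(\vs,\vt)^{\pm1}$. If the
$\tau(\vs,\vt)$ are nonzero formal power series, for example, the fraction
field of $\mathbb{C}[[\vt]]$ will do.

Define the signs
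\begin{equation}\label{eps}
\epsilon_{\alpha\alpha}(\vs)=1,\qquad
\epsilon_{\alpha\beta}(\vs)=-\epsilon_{\beta\alpha}(\vs)
=(-1)^{s_{\alpha+1}+\dots+s_\beta}\quad(\alpha<\beta).
\end{equation}
The wave function and its adjoint are the matrices with entries
\begin{equation}\label{Psi}
\begin{split}
\Psi_{\alpha\beta}(\vs,\vt,z)&=\epsilon_{\alpha\beta}(\vs)
\frac{\tau(\vs+\ve_\alpha-\ve_\beta,\vt-[z^{-1}]_\beta)}{\tau(\vs,\vt)}\,
z^{s_\beta+\delta_{\alpha\beta}-1}e^{\xi(\vt_\beta,z)},\\
\Psi^*_{\alpha\beta}(\vs,\vt,z)&=\epsilon_{\alpha\beta}(\vs)
\frac{\tau(\vs-\ve_\alpha+\ve_\beta,\vt+[z^{-1}]_\beta)}{\tau(\vs,\vt)}\,
z^{-s_\beta+\delta_{\alpha\beta}-1}e^{-\xi(\vt_\beta,z)}.
\end{split}
\end{equation}
One calls $\tau$ a tau function of the $N$-component KP hierarchy if the
bilinear relation
\begin{equation}\label{bil}
\Res_z\Psi(\vs,\vt,z)\Psi^*(\vs',\vt',z)^T=0
\end{equation}
holds for all charges $\vs,\vs'$, as a Taylor series in $\vt'-\vt$. Here
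$\Res_z$ is the coefficient of $z^{-1}$. We assume \eqref{bil} only in Section
\ref{sbil}.

We omit the arguments $\vs,\vt,z$ when no confusion can arise, and we write
$\psi_\alpha$ for row $\alpha$ of $\Psi$. With
$z^{\vs}=\diag(z^{s_\beta})$ and $e^{\xi}=\diag(e^{\xi(\vt_\beta,z)})$,
definition \eqref{Psi} reads
\[
\Psi=(1+Hz^{-1}+w_2z^{-2}+\cdots)\,z^{\vs}e^{\xi},
\]
where $H,w_2,\dots$ are matrices over $\cA$, and
\begin{equation}\label{H}
H_{\alpha\alpha}=-\pa_\alpha\log\tau(\vs),\qquad
H_{\alpha\beta}=\epsilon_{\alpha\beta}(\vs)
\frac{\tau(\vs+\ve_\alpha-\ve_\beta)}{\tau(\vs)}\quad(\alpha\ne\beta).
\end{equation}
The off-diagonal entries of $H$ are invertible in $\cA$. Replacing $z$ by $\pa$
gives the dressing operators
\[
\hat W=1+H\pa^{-1}+w_2\pa^{-2}+\cdots,\qquad W=\hat W\pa^{\vs}.
\]
Both are invertible matrix pseudodifferential operators. Under the usual rule
$\pa^ke^\xi=z^ke^\xi$ for $k\in\mathbb{Z}$, we have $\Psi=We^\xi$, and any
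matrix pseudodifferential operator $Y$ is determined by $Ye^\xi$.

The following fact requires no equation for $\tau$.

\begin{lemma}\label{share}
If $\alpha\ne\beta$ and $\vs'=\vs+\ve_\alpha-\ve_\beta$, then
$\psi_\alpha(\vs)=H_{\alpha\beta}(\vs)\,\psi_\beta(\vs')$.
\end{lemma}

\begin{proof}
Put $\vn=\vs+\ve_\alpha=\vs'+\ve_\beta$ and
$\sigma_\gamma=(-1)^{n_1+\dots+n_\gamma}$. By \eqref{eps}, we have
$\epsilon_{\alpha\gamma}(\vs)=\sigma_\alpha\sigma_\gamma$ and
$\epsilon_{\beta\gamma}(\vs')=\sigma_\beta\sigma_\gamma$ for every $\gamma$.
Hence
\[
\sigma_\alpha\tau(\vs)\Psi_{\alpha\gamma}(\vs)
=\sigma_\gamma\,\tau(\vn-\ve_\gamma,\vt-[z^{-1}]_\gamma)\,
z^{n_\gamma-1}e^{\xi(\vt_\gamma,z)}
=\sigma_\beta\tau(\vs')\Psi_{\beta\gamma}(\vs').
\]
Now divide by $\sigma_\alpha\tau(\vs)$.
\end{proof}

\section{Differential Fay Identities}

\subsection{The Four Sets as One Equation}

Given a charge $\vs$ and indices $\alpha,\beta,\kappa$, not necessarily
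distinct, abbreviate
\begin{gather*}
F=\tau(\vs,\vt-[\lambda^{-1}]_\alpha),\qquad
G=\tau(\vs+\ve_\alpha-\ve_\beta,\vt-[z^{-1}]_\beta),\\
Q=\frac{\tau(\vs+\ve_\alpha-\ve_\kappa,\vt)\,
\tau(\vs+\ve_\kappa-\ve_\beta,\vt-[\lambda^{-1}]_\alpha-[z^{-1}]_\beta)}{FG}.
\end{gather*}
These are invertible elements of $\cA[[\lambda^{-1},z^{-1}]]$. The differential
Fay identities of \cite[Section 3.1]{Teo}, with the parameters $\mu,\nu$
renamed $\lambda,z$, state that for every $\vs$,
\begin{alignat*}{3}
&\textbf{DFI:}&\quad \pa_\kappa\log(G/F)&=(z-\lambda)(Q-1)
  &\quad&\text{if }\alpha=\beta=\kappa,\\
&\textbf{DFII:}&\quad \pa_\kappa\log(G/F)&=(\lambda^{-1}-z^{-1})\,Q
  &&\text{if }\alpha=\beta\ne\kappa,\\
&\textbf{DFIII:}&\quad \pa_\kappa\log(G/F)&=\lambda(1-Q)
  &&\text{if }\kappa=\alpha\ne\beta,\\
&\textbf{DFIV:}&\quad \pa_\kappa\log(G/F)
  &=\epsilon_{\alpha\kappa}\epsilon_{\beta\kappa}\epsilon_{\beta\alpha}\,Q
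  &&\text{if }\alpha,\beta,\kappa\text{ are distinct}.
\end{alignat*}
The substitution
$(\alpha,\beta,\lambda,z,\vs)\mapsto(\beta,\alpha,z,\lambda,\vs+\ve_\alpha-\ve_\beta)$
exchanges $F$ and $G$ and fixes $Q$. So DFIII can also be written as
\[
\textbf{DFIII}'\textbf{:}\quad \pa_\kappa\log(G/F)=z(Q-1)
\qquad\text{if }\kappa=\beta\ne\alpha.
\]

\begin{proposition}\label{prow}
Put $c_{\alpha\alpha}=-\lambda$, and $c_{\alpha\kappa}=H_{\alpha\kappa}$ for
$\kappa\ne\alpha$. The identities \textup{DFI--DFIV} hold if and only if, for
all $\vs$, $\alpha$ and $\kappa$,
\begin{equation}\label{row}
\bigl(\pa_\kappa-\pa_\kappa\log\Psi_{\alpha\alpha}(\lambda)\bigr)\psi_\alpha(z)
=c_{\alpha\kappa}\,e^{-D_\alpha(\lambda)}\psi_\kappa(z).
\end{equation}
\end{proposition}

\begin{proof}
Take entry $\beta$ of \eqref{row} and divide it by $\Psi_{\alpha\beta}(z)$. The
left side becomes
$\pa_\kappa\log\bigl(\Psi_{\alpha\beta}(z)/\Psi_{\alpha\alpha}(\lambda)\bigr)$.
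On the right side,
$c_{\alpha\kappa}=(-\lambda)^{\delta_{\kappa\alpha}}\epsilon_{\alpha\kappa}\,
\tau(\vs+\ve_\alpha-\ve_\kappa)/\tau(\vs)$ for every $\kappa$. By \eqref{Psi}
and \eqref{shift}, the equation is therefore
\[
\pa_\kappa\log(G/F)+J=KQ,
\]
where
\[
J=\delta_{\kappa\beta}z-\delta_{\kappa\alpha}\lambda,\qquad
K=\epsilon_{\alpha\kappa}\epsilon_{\kappa\beta}\epsilon_{\alpha\beta}\,
(-\lambda)^{\delta_{\kappa\alpha}}z^{\delta_{\kappa\beta}}
(z^{-1}-\lambda^{-1})^{\delta_{\alpha\beta}}.
\]
The table lists every possibility. Its signs use only
$\epsilon_{\alpha\alpha}=1$ and the antisymmetry in \eqref{eps}.
\[
\begin{array}{c|ccccc}
 &\alpha=\beta=\kappa&\alpha=\beta\ne\kappa&\kappa=\alpha\ne\beta
 &\kappa=\beta\ne\alpha&\text{distinct}\\ \hline
J&z-\lambda&0&-\lambda&z&0\\
K&z-\lambda&\lambda^{-1}-z^{-1}&-\lambda&z
 &\epsilon_{\alpha\kappa}\epsilon_{\beta\kappa}\epsilon_{\beta\alpha}
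\end{array}
\]
The five columns give DFI, DFII, DFIII, DFIII$'$ and DFIV respectively.
\end{proof}

\subsection{Derivation From the Bilinear Relation}\label{sbil}

Section \ref{smain} takes DFI--DFIV as its hypothesis and does not use this
subsection. To show that its results cover tau functions, we check that
\eqref{bil} implies \eqref{row}. We use a standard uniqueness argument; compare
\cite[Section 4.2]{DMMMS}.

\begin{proof}
Let $u$ be the left side of \eqref{row}, and let
$\vt'=\vt-[\lambda^{-1}]_\alpha$. We claim that
\[
u_\beta=\bigl(\delta_{\kappa\beta}c_{\alpha\kappa}+O(z^{-1})\bigr)
z^{s_\beta}e^{\xi(\vt'_\beta,z)}.
\]
For $\beta\ne\alpha$, this is immediate from the expansion of $\Psi$. For
$\beta=\alpha$, we have $u_\alpha=(p(z)-p(\lambda))\Psi_{\alpha\alpha}(z)$,
where $p(z)=\pa_\kappa\log\Psi_{\alpha\alpha}(z)=\delta_{\kappa\alpha}z+O(z^{-1})$.
Each $z^{-k}-\lambda^{-k}$ is divisible by
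$z^{-1}-\lambda^{-1}=z^{-1}(1-z/\lambda)$, so
\[
p(z)-p(\lambda)=(1-z/\lambda)\bigl(-\lambda\delta_{\kappa\alpha}+O(z^{-1})\bigr),
\]
and \eqref{shift} gives the claim.

Thus the difference $v=u-c_{\alpha\kappa}\psi_\kappa(\vs,\vt',z)$ of the two
sides of \eqref{row} has the form
$\sum_{k\ge0}f_kz^{-k-1}z^{\vs}e^{\xi}$, with $e^\xi$ evaluated at $\vt'$ and
with rows $f_k$ independent of $z$. Relation \eqref{bil} and its derivatives
give $\Res_z v\,(\pa^k\Psi^*)(\vs,\vt',z)^T=0$ for all $k\ge0$. If
$f_0=\dots=f_{k-1}=0$, this residue equals $(-1)^kf_k$. Hence $v=0$.
\end{proof}

\section{Auxiliary Linear Equations and Lax Equations}\label{smain}

Throughout this section, $\tau$ is assumed to satisfy DFI--DFIV. We need two
consequences of \eqref{row}. Recall that
$\pa_\kappa\log\Psi_{\alpha\alpha}(\lambda)=\delta_{\kappa\alpha}\lambda+O(\lambda^{-1})$.
For $\kappa\ne\alpha$, the coefficient of $\lambda^0$ in \eqref{row} is
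\begin{equation}\label{darboux}
\pa_\kappa\psi_\alpha=H_{\alpha\kappa}\psi_\kappa.
\end{equation}
For $\kappa=\alpha$, equation \eqref{row} says that
\begin{equation}\label{levy}
e^{-D_\alpha(\lambda)}\psi_\alpha=U_\alpha\psi_\alpha,\qquad
U_\alpha=\lambda^{-1}\bigl(\pa_\alpha\log\Psi_{\alpha\alpha}(\lambda)-\pa_\alpha\bigr).
\end{equation}

Let $\cD=\cA[\pa_1,\dots,\pa_N]$ be the ring of scalar differential operators
in $t_{11},\dots,t_{N1}$. It contains $\cA[\pa]$, and
$U_\alpha\in\cD[[\lambda^{-1}]]$. The ring $\cD$ and all the derivatives
$\pa/\pa t_{\alpha j}$ act on the space of rows $fe^\xi$ with
$f\in\cA((z^{-1}))^N$. Inside this space, set
\[
\cM(\vs)=\cA[\pa]\,\psi_1(\vs)+\dots+\cA[\pa]\,\psi_N(\vs).
\]
An $N\times N$ matrix has its rows in $\cM(\vs)$ exactly when it equals
$B\Psi(\vs)$ for some matrix differential operator $B$ in $\pa$.

\begin{proposition}\label{pmod}
The module $\cM(\vs)$ has the following properties.
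\begin{enumerate}
\item[(i)] $\cM(\vs)=\cD\,\psi_\alpha(\vs)$ for each $\alpha$.
\item[(ii)] $\cM(\vs)$ is stable under every $\pa/\pa t_{\alpha j}$.
\item[(iii)] $\cM(\vs)$ does not depend on $\vs$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) By \eqref{darboux}, $\cM$ contains $\pa_\kappa\psi_\alpha$ whenever
$\kappa\ne\alpha$. It then also contains
$\pa_\alpha\psi_\alpha=\pa\psi_\alpha-\sum_{\kappa\ne\alpha}\pa_\kappa\psi_\alpha$.
By the Leibniz rule, $\cM$ is a $\cD$-module, so $\cD\psi_\alpha\subseteq\cM$.
Conversely, $\cD\psi_\alpha$ contains each of the other rows
$\psi_\kappa=H_{\alpha\kappa}^{-1}\pa_\kappa\psi_\alpha$, and hence all of
$\cM$.

(ii) By (i), an element of $\cM$ can be written as $X\psi_\alpha$ with
$X\in\cD$. Let $\tilde X\in\cD[[\lambda^{-1}]]$ be obtained by applying
$e^{-D_\alpha(\lambda)}$ to the coefficients of $X$. The shift respects
products and commutes with derivatives, so \eqref{levy} gives
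\[
e^{-D_\alpha(\lambda)}(X\psi_\alpha)=\tilde XU_\alpha\psi_\alpha
\in\cM[[\lambda^{-1}]].
\]
Thus each coefficient $T_k$ of
$e^{-D_\alpha(\lambda)}=1+\sum_{k\ge1}T_k\lambda^{-k}$ maps $\cM$ into itself.
Since $D_\alpha(\lambda)=-\log\bigl(1+\sum_{k\ge1}T_k\lambda^{-k}\bigr)$, the
derivative $\pa/\pa t_{\alpha j}$ is a polynomial in $T_1,\dots,T_j$ with
rational coefficients. So it preserves $\cM$ as well.

(iii) Let $\vs'=\vs+\ve_\alpha-\ve_\beta$ with $\alpha\ne\beta$. Since
$H_{\alpha\beta}$ is invertible, (i) and Lemma \ref{share} give
\[
\cM(\vs)=\cD\,\psi_\alpha(\vs)=\cD\,\psi_\beta(\vs')=\cM(\vs').
\]
Any two charges are joined by a sequence of such steps.
\end{proof}

Parts (ii) and (iii) say that equations of the form \eqref{aux} hold. It
remains to identify the operators. Since $\pa^{\vs}$ commutes with $\pa$ and
$E_\alpha$, we may define
\[
L=W\pa W^{-1}=\hat W\pa\hat W^{-1},\qquad
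R_\alpha=WE_\alpha W^{-1}=\hat WE_\alpha\hat W^{-1}.
\]
The operators $L-\pa$ and $R_\alpha-E_\alpha$ have negative order. We write
$Y_+$ for the differential part of an operator $Y$, and $Y_-=Y-Y_+$.

\begin{proposition}[Equations in the times]\label{pt}
For every $\alpha$ and every $j\ge1$,
\[
\frac{\pa\Psi}{\pa t_{\alpha j}}=B_{\alpha j}\Psi,\qquad
B_{\alpha j}=(WE_\alpha\pa^jW^{-1})_+=(L^jR_\alpha)_+,
\]
and
\begin{equation}\label{sato}
\frac{\pa W}{\pa t_{\alpha j}}=B_{\alpha j}W-WE_\alpha\pa^j=-(L^jR_\alpha)_-W.
\end{equation}
\end{proposition}

\begin{proof}
By Proposition \ref{pmod}(ii), $\pa\Psi/\pa t_{\alpha j}=B\Psi$ for some
differential operator $B$. Inserting $\Psi=We^\xi$ gives
$\pa W/\pa t_{\alpha j}+WE_\alpha\pa^j=BW$, that is,
\[
B=L^jR_\alpha+\frac{\pa\hat W}{\pa t_{\alpha j}}\hat W^{-1}.
\]
The last term has negative order, so $B=(L^jR_\alpha)_+$, and \eqref{sato}
follows.
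\end{proof}

\begin{proposition}[Equations in the charges]\label{ps}
For any two charges $\vs$ and $\vs'$, the operator $P=W(\vs')W(\vs)^{-1}$ is
differential, and $\Psi(\vs')=P\Psi(\vs)$. If $\vs'=\vs+\ve_\alpha-\ve_\beta$
with $\alpha\ne\beta$, then $P$ equals
\begin{equation}\label{P}
P_{\alpha,\beta}(\vs)=E_\alpha\pa+H(\vs')E_\alpha-E_\alpha H(\vs)
+\sum_{\gamma\ne\alpha,\beta}E_\gamma,
\end{equation}
where $H$ is given by \eqref{H}.
\end{proposition}

\begin{proof}
By Proposition \ref{pmod}(iii), $\Psi(\vs')=P\Psi(\vs)$ for some differential
operator $P$. Then $W(\vs')=PW(\vs)$, so
$P=\hat W(\vs')\pa^{\vs'-\vs}\hat W(\vs)^{-1}$. For
$\vs'-\vs=\ve_\alpha-\ve_\beta$, this product is
\[
\bigl(1+H(\vs')\pa^{-1}+\cdots\bigr)
\Bigl(E_\alpha\pa+\sum_{\gamma\ne\alpha,\beta}E_\gamma+E_\beta\pa^{-1}\Bigr)
\bigl(1-H(\vs)\pa^{-1}+\cdots\bigr).
\]
Its differential part is \eqref{P}, and $P=P_+$.
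\end{proof}

\begin{theorem}[Lax equations]\label{lax}
Let $\tau$ satisfy \textup{DFI--DFIV}. Then $LR_\alpha=R_\alpha L$,
$R_\alpha R_\beta=\delta_{\alpha\beta}R_\alpha$ and $\sum_\alpha R_\alpha=1$.
For all $\gamma$, $\kappa$ and $j\ge1$,
\begin{equation}\label{laxt}
\frac{\pa L}{\pa t_{\gamma j}}=[B_{\gamma j},L],\qquad
\frac{\pa R_\kappa}{\pa t_{\gamma j}}=[B_{\gamma j},R_\kappa].
\end{equation}
Moreover, for $\alpha\ne\beta$, $\vs'=\vs+\ve_\alpha-\ve_\beta$ and
$P=P_{\alpha,\beta}(\vs)$,
\begin{gather}
L(\vs')P=PL(\vs),\qquad R_\kappa(\vs')P=PR_\kappa(\vs),\label{laxs}\\
\frac{\pa P}{\pa t_{\gamma j}}=B_{\gamma j}(\vs')P-PB_{\gamma j}(\vs).\label{laxP}
\end{gather}
\end{theorem}

\begin{proof}
The algebraic relations hold for $\pa$ and the $E_\alpha$, and conjugation by
$W$ preserves them. Now let $C$ be one of $\pa$, $E_\kappa$ and $1$, and put
$Y=W(\vs')CW(\vs)^{-1}$ for any two charges $\vs,\vs'$. As $C$ commutes with
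$E_\gamma\pa^j$, equation \eqref{sato} gives
\[
\frac{\pa Y}{\pa t_{\gamma j}}=B_{\gamma j}(\vs')Y-YB_{\gamma j}(\vs).
\]
For $\vs'=\vs$ and $C=\pa,E_\kappa$, this is \eqref{laxt}. For
$\vs'=\vs+\ve_\alpha-\ve_\beta$ and $C=1$, it is \eqref{laxP}. Finally, both
sides of each equation in \eqref{laxs} equal $Y$, with $C=\pa$ and $C=E_\kappa$
respectively.
\end{proof}

This completes the proof of Teo's theorem. The Fay identities entered only
through \eqref{darboux} and \eqref{levy}, so DFII and DFIV were needed only at
$\lambda=\infty$.

The intermediate results of \cite{Teo} can now be recovered as consequences.
Substituting \eqref{darboux} into \eqref{row} gives
\begin{align*}
(1-e^{-D_\alpha(\lambda)})\psi_\kappa
&=H_{\alpha\kappa}^{-1}\bigl(\pa_\kappa\log\Psi_{\alpha\alpha}(\lambda)\bigr)
\psi_\alpha\qquad(\kappa\ne\alpha),\\
(1-e^{-D_\alpha(\lambda)})\psi_\alpha
&=\lambda^{-1}\bigl(\pa+\lambda-\pa_\alpha\log\Psi_{\alpha\alpha}(\lambda)\bigr)
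\psi_\alpha-\lambda^{-1}\sum_{\kappa\ne\alpha}H_{\alpha\kappa}\psi_\kappa.
\end{align*}
These are the rows of the generating equation in \cite[Proposition 4.1]{Teo}.
Next, let $\alpha,\beta,\gamma$ be distinct and let
$\vs'=\vs+\ve_\alpha-\ve_\beta$. By Proposition \ref{ps},
\[
\psi_\gamma(\vs')-\psi_\gamma(\vs)=H_{\gamma\alpha}(\vs')\psi_\alpha(\vs).
\]
For $\kappa\ne\alpha,\beta$ and $\vt'=\vt-[z^{-1}]_\kappa$, entry $\kappa$ of
this equation reads
\begin{multline*}
\epsilon_{\gamma\kappa}(\vs')\,\tau(\vs,\vt)\,\tau(\vs'+\ve_\gamma-\ve_\kappa,\vt')
-\epsilon_{\gamma\kappa}(\vs)\,\tau(\vs',\vt)\,\tau(\vs+\ve_\gamma-\ve_\kappa,\vt')\\
=z^{-\delta_{\gamma\kappa}}\epsilon_{\gamma\alpha}(\vs')\epsilon_{\alpha\kappa}(\vs)\,
\tau(\vs+\ve_\gamma-\ve_\beta,\vt)\,\tau(\vs+\ve_\alpha-\ve_\kappa,\vt').
\end{multline*}
The cases $\kappa\ne\gamma$ and $\kappa=\gamma$ are the difference Fay
identities CFI and CFII, in the form in which they enter the proof of
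\cite[Proposition 4.3]{Teo}.

\end{document}
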